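\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
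\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\title{A short proof that degree-4 SOS is exact\\ for random overcomplete tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kivva and Potechin proved that a degree-4 sum-of-squares program finds the nuclear norm and the components of an $n\times n\times n$ tensor with $m\le n^{3/2}/\polylog(n)$ random asymmetric components, and that $mn^{3/2}\polylog(n)$ random entries suffice to complete such a tensor exactly. We give a short, self-contained proof of these results, for the same programs and the same range of parameters. We also reprove their theorem that, for every order $d\ge3$ and $m\le n^{d/2}/\polylog(n)$, the nuclear norm decomposition is unique and has minimum rank.

The proof uses no graph matrices and no trace method. Apart from standard facts about random unit vectors, its only probabilistic tool is the matrix Bernstein inequality.
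\end{abstract}

\section{Introduction}

This paper is about tensors with \emph{random asymmetric components},
\begin{equation}\label{eq:T}
\cT=\sum_{i=1}^m\lambda_i\,a_i^1\otimes\dots\otimes a_i^d ,
\end{equation}
where the $a_i^s$ are independent uniform unit vectors in $\R^n$ and the $\lambda_i$ are arbitrary fixed nonzero numbers. For $d=3$ we call the three factors $u_i,v_i,w_i$. We give new proofs of the four main theorems of Kivva and Potechin~\cite{KP}, which say that with high probability (w.h.p.):
\begin{itemize}
\item \eqref{eq:T} is optimal both for the rank and for the nuclear norm;
\item a semidefinite program (SDP) finds a certificate for the nuclear norm;
\item the components can be recovered exactly from this SDP;
\item the SDP still recovers $\cT$ when most entries are missing.
\end{itemize}
In the statements below, $K$ is a sufficiently large constant that depends only on $d$.

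\subsection{Tensor rank and tensor nuclear norm}

Among all ways to write a tensor as a linear combination of unit rank-one tensors, the \emph{rank} is the least number of terms, and the \emph{nuclear norm} $\|\cdot\|_*$ is the least sum of the absolute values of the coefficients. A decomposition that attains the latter is a \emph{nuclear norm decomposition}. We ignore the order of the terms, and we merge proportional terms.

\begin{theorem}[Main I]\label{thm:I}
Fix $d\ge3$ and let $m\le n^{d/2}/\log^Kn$. W.h.p.\ $\cT$ has rank $m$, and \eqref{eq:T} is its only nuclear norm decomposition.
\end{theorem}

\subsection{Dual certificates, decomposition and completion}

Changing the sign of $a_i^1$ preserves its distribution, so from now on $\lambda_i>0$. Put $t_i=a_i^1\otimes\dots\otimes a_i^d$. A \emph{dual certificate} is a tensor $A$ such that $\langle A,t\rangle\le1$ for all unit rank-one tensors $t$, with equality at $t_1,\dots,t_m$. It is \emph{strong} if there is no other case of equality. Pairing $A$ with a competing decomposition shows that $\|\cT\|_*=\sum_i\lambda_i$. If $A$ is strong, it also shows that a nuclear norm decomposition can only use the $t_i$.

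The next three theorems concern $d=3$, $m\le n^{3/2}/\log^Kn$, and the degree-4 sum-of-squares (SOS) programs (P) and (D) of Section~\ref{sec:sdp}. The input to these programs is the restriction of $\cT$ to a set $\Omega\subseteq[n]^3$.

\begin{theorem}[Main II]\label{thm:II}
Let $\Omega=[n]^3$. W.h.p.\ (P) and (D) both have value $2\sum_i\lambda_i=2\|\cT\|_*$. Every optimal solution of (D) gives a dual certificate with a degree-4 SOS proof, and some optimal solution gives a strong one.
\end{theorem}

\begin{theorem}[Main III]\label{thm:III}
Let $\Omega=[n]^3$. W.h.p.\ (P) has a unique optimal solution, and $m$ and the terms $\lambda_it_i$ can be computed from it by polynomial-time linear algebra.
\end{theorem}

\begin{theorem}[Main IV]\label{thm:IV}
Let $\Omega$ contain each entry independently with probability $p\ge mn^{-3/2}\log^Kn$. W.h.p.\ the conclusions of Theorems~\ref{thm:II} and~\ref{thm:III} still hold. In particular, (P) recovers $\cT$ exactly.
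\end{theorem}

As in~\cite{KP}, we treat an SDP as solved exactly. An appendix of~\cite{KP} also sketches versions of the SDPs for $d>3$, which we do not treat.

\subsection{Previous work and our contribution}

For $m\le n^{3/2}/\polylog(n)$, approximate decomposition by SOS was obtained in~\cite{GM,MSS} for symmetric components, and approximate completion in~\cite{BM}. Jha, Mazzali and Xu~\cite{JMX} recently extended approximate decomposition beyond this range, in subexponential time. Potechin and Steurer~\cite{PS} introduced (P) and (D) and proved exact completion for orthogonal components. To our knowledge, the only earlier proof of Theorems~\ref{thm:I}--\ref{thm:IV} is that of~\cite{KP}.

We keep the outline of~\cite{PS,KP}, but use none of their lemmas. The outline is to solve a linear system for a candidate $A$ (of a form also used in~\cite{LPST}), to move $A$ onto $\Omega$ by golfing, to replace $A^TA$ by its partial transpose, and to correct the result by a matrix that represents the zero polynomial. In~\cite{KP} the inverses and projectors in these steps are expanded into a large number of random matrices. These are bounded by the trace method through a calculus of colored diagrams, with a further layered case analysis for completion. Our contribution is an analysis that makes all of this unnecessary.

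We borrow several standard tools. Golfing is due to Gross~\cite{Gross}, and its entrywise analysis follows~\cite{Recht,CLMW}. Decoupling followed by matrix Bernstein was applied to the leading term in~\cite{GM,KP}; see~\cite{BLNH} for a general theory. Leave-one-out arguments were used for dual certificates in~\cite{DC}. Lemma~\ref{lem:split} rests on the splitting into large and small coordinates familiar from compressed sensing, which was used for tensors in~\cite{AGJ}. Lemma~\ref{lem:cross} is in the spirit of~\cite{Tropp08}. Our decomposition step is the simultaneous diagonalization method of~\cite{DL}; see also~\cite{JLV}.

\subsection{Key ideas of the proof}

Partial transposition preserves the Frobenius norm but not the operator norm, and at $m\approx n^{3/2}$ the Frobenius norm is too large by a power of $n$. We close this gap as follows.
\begin{enumerate}
\item Every correction is a sum of matrices that have some $v_i\otimes w_i$ as a factor. One deterministic inequality bounds the partial transpose of any such sum (Lemma~\ref{lem:split}).
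\item That inequality needs bounds on slices of $A$. Deleting one component changes $A$ by this component and a small error, which gives these bounds directly (Section~\ref{sec:candidate}).
\item The zero polynomial correction comes from a simple iteration: split off the part of the matrix that touches $\vspan\{v_i\otimes w_i\}$, partially transpose it, and repeat. No kernel has to be computed (Section~\ref{sec:zero}).
\item The iteration is a linear map that depends only on the $v_i$ and $w_i$. The $u_i$ and the sample are fresh randomness for it, so matrix Bernstein applies to the whole map at once (Section~\ref{sec:final}).
\end{enumerate}

\section*{Notation}

W.h.p.\ means with probability $1-n^{-\omega(1)}$, and we take union bounds over polynomially many events without comment. We write $f\lesssim g$ if w.h.p.\ $f\le g\log^{O(1)}n$, where the exponent \emph{does not depend on $K$}. Until Appendix~\ref{sec:higher} we have $d=3$ and
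\[
\eps=\log^{-K}n,\qquad m\le\bar m=\eps n^{3/2},\qquad \rho=\sqrt{\bar m/n},\qquad\theta=\sqrt{\bar m}/n .
\]
Thus $\rho\approx n^{1/4}$ and $\theta\approx n^{-1/4}$. We constantly use that, for large $n$,
\[
\theta=\rho/\sqrt n,\qquad\rho\theta=\eps,\qquad\theta\sqrt m\le\rho^2=\eps\sqrt n,\qquad n^{-1/2}\le\theta\le\eps\le1\le\rho .
\]

We write $|\cdot|$ for the Euclidean (Frobenius) norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_\infty$ for the largest absolute entry. An element of $\R^{n^2}$ is also an $n\times n$ matrix, with $y\otimes z=yz^T$, and $\|\cdot\|$ then refers to this matrix. If $D$ is an $n^2\times m$ matrix with columns $D_j$, we put $\nu(D)=\max_j\|D_j\|$.

A tensor $X$ is also a trilinear form and an $n\times n^2$ matrix with rows $X_a\in\R^{n^2}$. Its injective norm is $\|X\|_\sigma=\max X(x,y,z)$ over unit vectors, and $\|X\|_\fl$ is the largest operator norm of its three $n\times n^2$ flattenings. The standard basis tensors are $e_\omega$, $\omega\in[n]^3$.

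The matrices $U,V,W,\Phi$ have columns $u_i,v_i,w_i$ and $\phi_i=v_i\otimes w_i$, and $G=\Phi^T\Phi$. The orthogonal projector onto a space $\mathcal X$ is $P_{\mathcal X}$. We set $\cL=\vspan\{\phi_i\}$, $\Pi=I-P_\cL$, and $\pi_x=I-xx^T$.

The \emph{twist} (partial transpose) of an $n^2\times n^2$ matrix is $\tw(B)_{(b,c),(b',c')}=B_{(b,c'),(b',c)}$. It commutes with transposition and fixes diagonal matrices and each $\phi_i\phi_i^T$. We write $B\equiv B'$ if $(y\otimes z)^T(B-B')(y\otimes z)=0$ for all $y,z$. Thus $\tw(B)\equiv B$. For $n\times n$ matrices $Y,Y'$, let $Y\boxtimes Y'$ be the operator $Q\mapsto YQ^TY'$ on $\R^{n^2}$. It is the twist of the outer product of $Y$ and $Y'$, and
\begin{equation}\label{eq:box}
(Y\boxtimes Y')^T=Y'\boxtimes Y,\qquad (Y\boxtimes Y')(Y\boxtimes Y')^T=YY^T\otimes Y'^TY' .
\end{equation}
For tensors $X,X'$ we put $\cB(X,X')=\tw(X^TX')=\sum_aX_a\boxtimes X'_a$.

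\section{The semidefinite programs and the algorithms}\label{sec:sdp}

The programs of~\cite{PS,KP} are the following.
\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
(P)\quad Minimize $\Tr\Xi$ subject to
\[
\Xi=\begin{pmatrix}M_U&X\\X^T&M_{VW}\end{pmatrix}\succeq0,\qquad\tw(M_{VW})=M_{VW},\qquad X=\cT\text{ on }\Omega .
\]
(D)\quad Maximize $2\langle A,\cT\rangle$ subject to
\[
\Gamma=\begin{pmatrix}I_n&-A\\-A^T&I_{n^2}+Z\end{pmatrix}\succeq0,\qquad Z\equiv0,\qquad A=0\text{ outside }\Omega .
\]
\end{minipage}}
\end{center}
A feasible $\Gamma$ is a degree-4 SOS proof that $2A(x,y,z)\le|x|^2+|y|^2|z|^2$, and hence that $\|A\|_\sigma\le1$. The order-3 results reduce to one statement.

\begin{theorem}\label{thm:cert}
Let $m\le\bar m$ and $p\ge m/\bar m$. W.h.p.\ the following hold.
\begin{enumerate}
\item[(a)] Some feasible solution of (D) has $\ker\Gamma=\vspan\{(u_i,\phi_i):i\in[m]\}$.
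\item[(b)] The restrictions of $t_1,\dots,t_m$ to $\Omega$ are linearly independent.
\item[(c)] The $\phi_i$ are linearly independent, and every symmetric twist-invariant matrix with range in $\cL$ is a linear combination of the $\phi_i\phi_i^T$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:II}--\ref{thm:IV}]
The case $\Omega=[n]^3$ is the case $p=1$. Comparing coefficients shows that $Z\equiv0$ means $Z+Z^T+\tw(Z)+\tw(Z^T)=0$. So $\langle Z,M_{VW}\rangle=0$ for all feasible solutions, and
\[
\Tr\Xi-2\langle A,\cT\rangle=\langle\Gamma,\Xi\rangle\ge0 .
\]
The solution in (a) and $\Xi_0=\sum_i\lambda_i(u_i,\phi_i)(u_i,\phi_i)^T$ give equality, so both programs have value $2\sum_i\lambda_i$. An optimal $A$ has $\|A\|_\sigma\le1$ and $\sum_i\lambda_i\langle A,t_i\rangle=\sum_i\lambda_i$, so it is a dual certificate.

Now take $(A,\Gamma)$ from (a). If $A(x,y,z)=1$ for unit vectors $x,y,z$, then $(x,y\otimes z)\in\ker\Gamma$. Applying (c) to $(y\otimes z)(y\otimes z)^T$ gives $(x,y\otimes z)=\pm(u_i,\phi_i)$ for some $i$. So $A$ is strong.

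An optimal $\Xi$ has range in $\ker\Gamma$, so $\Xi=\sum_{i,j}\Theta_{ij}(u_i,\phi_i)(u_j,\phi_j)^T$ with $\Theta$ symmetric. By (c), $\Theta$ is diagonal, and by (b), $\Theta_{ii}=\lambda_i$. Hence $\Xi=\Xi_0$ and $X=\cT$.

To find the components, compute $\cL$ as the range of $M_{VW}=\Phi\Diag(\lambda)\Phi^T$. By (c), a linear system then gives $\vspan\{\phi_i\phi_i^T\}$. Take a Gaussian element $\Phi\Diag(s)\Phi^T$ of this space and multiply it by the pseudoinverse $M_{VW}^+$. The result is $\Phi\Diag(s_i/\lambda_i)\Phi^+$. Almost surely the numbers $s_i/\lambda_i$ are distinct and nonzero, so its eigenvectors give the $\phi_i$ up to sign. Finally, the columns of $\cT(\Phi^+)^T$ are the $\lambda_iu_i$, with the same signs.
\end{proof}

Parts (a) and (b) are preserved when $\Omega$ grows. So the results also hold for a uniformly random set of $\min(n^3,\lceil2mn^{3/2}\log^Kn\rceil)$ entries.

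\section{Preliminaries}

\subsection{Concentration and decoupling}

\begin{fact}[Matrix Bernstein, {\cite[Theorem 6.1.1]{Tropp15}}]
Let $S_k$ be independent centered $d_1\times d_2$ matrices with $\|S_k\|\le L$, and let $\sigma^2=\max(\|\sum\E S_kS_k^T\|,\|\sum\E S_k^TS_k\|)$. Then
\[
\mathbb P\Big(\Big\|\sum S_k\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(\frac{-t^2/2}{\sigma^2+Lt/3}\Big).
\]
\end{fact}

All our dimensions are polynomial in $n$, so this gives $\|\sum S_k\|\lesssim\sigma+L$. For a linear map $\cM$ from a Euclidean space to matrices, define
\[
\vv(\cM)=\max\Big(\Big\|\sum_e\cM(e)\cM(e)^T\Big\|,\ \Big\|\sum_e\cM(e)^T\cM(e)\Big\|\Big)^{1/2},
\]
where $e$ runs over an orthonormal basis. This is the larger of the norms of the block row and the block column formed by the $\cM(e)$. Hence $\vv$ is a norm, $\|\cM(x)\|\le\vv(\cM)|x|$, and
\begin{equation}\label{eq:compose}
\vv(\cM\circ\cN)\le\vv(\cM)\,\|\cN\|
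\end{equation}
for every linear map $\cN$ between Euclidean spaces.

\begin{lemma}\label{lem:bern}
Let $\cM$ be fixed.
\begin{enumerate}
\item[(a)] If $\zeta$ has independent centered coordinates of variance at most $s^2$ and absolute value at most $b$, then $\|\cM(\zeta)\|\lesssim s\,\vv(\cM)+b\max_e\|\cM(e)\|$.
\item[(b)] If $\zeta$ is a list of independent uniform unit vectors in $\R^n$, then $\|\cM(\zeta)\|\lesssim\vv(\cM)/\sqrt n$.
\item[(c)] If $S_k\succeq0$ are independent and $\max_k\|S_k\|\lesssim L$, then $\|\sum S_k\|\lesssim\|\sum\E S_k\|+L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is matrix Bernstein. For (b), condition on the absolute values of the coordinates, which are $\lesssim n^{-1/2}$. The signs are independent and uniform, so (a) applies. For (c), replace $S_k$ by $0$ when its norm exceeds $L'=L\log^{O(1)}n$. W.h.p.\ this changes nothing, and it only decreases the mean. After centering we have $\sigma^2\le L'\|\sum\E S_k\|$.
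\end{proof}

By (b), if a uniform unit vector $x$ is independent of a tensor $X$ and a matrix $Y$, then
\begin{equation}\label{eq:slice}
\|X(x,\cdot,\cdot)\|\lesssim\|X\|_\fl/\sqrt n,\qquad|Yx|\lesssim|Y|/\sqrt n ,
\end{equation}
and likewise in the other two modes. In particular, inner products of distinct component vectors are $\lesssim n^{-1/2}$.

To decouple a sum over an index set $\mathcal I$, embed $\mathcal I$ in $\mathbb F_2^k$ with $2^k<2|\mathcal I|$, and let $S$ run over the zero sets of the $2^{k+1}$ affine functions. By pairwise independence,
\begin{equation}\label{eq:decouple}
\sum_{i\ne j}f(i,j)=4\operatorname*{avg}_S\sum_{i\in S,\,j\notin S}f(i,j).
\end{equation}
There are only polynomially many $S$, so a w.h.p.\ bound for each fixed $S$ is enough.

\subsection{A deterministic bound for twisted matrices}

\begin{lemma}\label{lem:rip}
Simultaneously, all submatrices of $U$, $V$ or $W$ with at most $n$ columns have norm $\lesssim1$. Consequently $\|U\|,\|V\|,\|W\|\lesssim\rho$.
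\end{lemma}
\begin{proof}
By~\cite[Theorem 4.6.1]{Ver}, a matrix whose columns are $k$ independent uniform unit vectors has norm at most $\sqrt{k/n}+O(1+t/\sqrt n)$ with probability at least $1-2e^{-t^2}$. Take $t=\sqrt n\log n$ and a union bound over the at most $(m+1)^n$ submatrices. For the last claim, cut the matrix into $\lceil m/n\rceil$ blocks.
\end{proof}

\begin{lemma}\label{lem:split}
Simultaneously for all $y\in\R^m$ and all $n^2\times m$ matrices $Y$,
\[
\|\Phi y\|\lesssim\|y\|_\infty+\theta|y|,\qquad
\|\tw(Y\Phi^T)\|\lesssim\nu(Y)+\theta\Big(\sum_j\|Y_j\|^2\Big)^{1/2}\lesssim\rho^2\nu(Y).
\]
\end{lemma}
\begin{proof}
Let $Q,Q'$ be matrices with $n$ columns and $|Q|=|Q'|=1$, and put $z_j=|Qv_j||Q'w_j|$. By Cauchy--Schwarz and Lemma~\ref{lem:rip}, the $n$ largest $z_j$ have sum $\lesssim1$. So all the others are $\lesssim1/n$, and
\[
\sum_j|y_j|z_j\lesssim\|y\|_\infty+\sqrt m\,|y|/n\le\|y\|_\infty+\theta|y| .
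\]
Row vectors $Q,Q'$ give the first bound. For the second, use $\tw(Y\Phi^T)=\sum_jY_j\boxtimes\phi_j$ and $\langle Q',(Y_j\boxtimes\phi_j)Q^T\rangle=(Q'w_j)^TY_j(Qv_j)\le\|Y_j\|z_j$.
\end{proof}

\subsection{Independent subspaces are nearly orthogonal}

\begin{lemma}\label{lem:cross}
Let $\tau\le1$, and let $(J_i,J_i')$, $i\in[m]$, be independent pairs of matrices of norm at most $1$. Suppose that $\|\E J_iJ_i^T\|$ and $\|\E J_i'J_i'^T\|$ are $O(\tau^2/m)$, and that $\|J_i^TJ_j'\|\lesssim\tau$ for $i\ne j$. Then the block matrix $[J_i^TJ_j']_{i\ne j}$, with zero diagonal blocks, has norm $\lesssim\tau$.
\end{lemma}
\begin{proof}
Fix $S$ as in \eqref{eq:decouple} and let $J$ be the block row of the $J_i$, $i\in S$. We use Lemma~\ref{lem:bern}(c) three times. First, $\|J\|^2=\|\sum_{i\in S}J_iJ_i^T\|\lesssim1$. Next, for $j\notin S$ and given $J_j'$, we get $\|J^TJ_j'\|^2=\|\sum_{i\in S}J_j'^TJ_iJ_i^TJ_j'\|\lesssim\tau^2$. Finally, given $J$, we get $\|\sum_{j\notin S}J^TJ_j'J_j'^TJ\|\lesssim\tau^2$. This is the squared norm of the submatrix with rows in $S$ and columns outside $S$.
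\end{proof}

Let $\cS_i$ be the span of the tensors obtained from $t_i$ by replacing one factor with an arbitrary vector. Let $P_i=P_{\cS_i}$ and $\cS=\sum_i\cS_i$. Define an operator $\cK$ on tuples $\xi=(\xi_i)\in\bigoplus_i\cS_i$ by $(\cK\xi)_j=P_j\sum_{i\ne j}\xi_i$.

\begin{corollary}\label{cor:cross}
The operators $G-I$, $\cK$ and $[\langle v_i,v_j\rangle w_jw_i^T]_{i\ne j}$ have norm $\lesssim\theta$. The same holds after permuting the roles of $u,v,w$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:cross} with $\tau=\theta$. For $G-I$ take $J_i=J_i'=\phi_i$. For the third operator take $J_ix=v_i\otimes w_i\otimes x$ and $J_i'x=v_i\otimes x\otimes w_i$. In these cases the expectations equal $I/n^2$.

For $\cK$ take $J_i=J_i'=P_i$. The space $\cS_i$ is an orthogonal sum of three pieces, in each of which two factors of $t_i$ are fixed. Hence $\E P_i\preceq3I/n^2$. A piece of $\cS_i$ and a piece of $\cS_j$ have a fixed mode in common, so $\|P_iP_j\|\lesssim n^{-1/2}$.
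\end{proof}

From now on $\|G-I\|,\|\cK\|\le1/2$, so that $\|\Phi\|,\|G^{-1}\|\le2$ and $\|\Phi\Phi^T-P_\cL\|\lesssim\theta$. The operator $I+\cK$ is the Gram operator of the map $\xi\mapsto\sum_i\xi_i$. So each $X\in\cS$ has a unique expression $X=\sum_i\xi_i$, and
\begin{equation}\label{eq:frame}
(P_iX)_i=(I+\cK)\xi,\qquad |X|,\ |\xi|\ \text{ and }\ \Big(\sum_i|P_iX|^2\Big)^{1/2}\text{ agree up to a factor of }2 .
\end{equation}
The coordinates of the components are $\lesssim n^{-1/2}$, so $|P_ie_\omega|\lesssim1/n$. Hence
\begin{equation}\label{eq:incoh}
|P_\cS e_\omega|^2\lesssim m/n^2\qquad\text{for all }\omega\in[n]^3 .
\end{equation}

\section{Construction of the certificate candidate}\label{sec:candidate}

A dual certificate is stationary at every component. This means $P_iA=t_i$ for all $i$, or equivalently
\begin{equation}\label{eq:stat}
A(\cdot,v_i,w_i)=u_i,\qquad A(u_i,\cdot,w_i)=v_i,\qquad A(u_i,v_i,\cdot)=w_i .
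\end{equation}
By \eqref{eq:frame} there is exactly one solution $A\in\cS$, which we call the \emph{candidate}. (Set $A=0$ if $\|\cK\|>1/2$.) We will compare it with
\[
A_1=U(2I-G)\Phi^T ,
\]
which is linear in $U$. The following definition lists the properties that we track.

\begin{definition}
For a tensor $X$, let $E_j(X)=X(\cdot,\cdot,w_j)\pi_{v_j}$ and $F_j(X)=X(\cdot,v_j,\cdot)\pi_{w_j}$. Suppose that $\|E_j(X)\|,\|F_j(X)\|\lesssim\theta$ for all $j$. We call $X$
\begin{itemize}
\item \emph{tame} if also $\|X\|_\fl\lesssim\rho$ and $\|X_a\|\lesssim1$ for all $a$;
\item \emph{aligned} if also $\|X(u_j,\cdot,\cdot)-\phi_j\|\lesssim\theta$ for all $j$.
\end{itemize}
A \emph{small correction} is a tensor
\begin{equation}\label{eq:corr}
C=\sum_i\big(\alpha_i\otimes v_i\otimes w_i+u_i\otimes\beta_i\otimes w_i+u_i\otimes v_i\otimes\gamma_i\big)
\end{equation}
whose $n\times m$ coefficient matrices satisfy $\|\alpha\|,\|\beta\|,\|\gamma\|\lesssim\eps$ and $|\alpha|\lesssim\rho$.
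\end{definition}

Since $\Phi$ and its two analogues have norm at most $2$, a small correction has $\|C\|_\sigma\lesssim\eps$ and $|C|\lesssim\eps\sqrt n=\rho^2$.

\subsection{Tensors that are linear in $U$}

\begin{lemma}\label{lem:linear}
Let $M$ be an $m\times m$ matrix that depends only on $V,W$, with $\|M\|\lesssim1$. Write $X=UM\Phi^T=\sum_iu_i\otimes\ell_i$, where $\ell_i=\sum_kM_{ik}\phi_k$. As $n\times n$ matrices, the $\ell_i$ satisfy
\begin{equation}\label{eq:ell}
\Big\|\sum_i\ell_i\ell_i^T\Big\|,\ \Big\|\sum_i\ell_i^T\ell_i\Big\|\lesssim\rho^2 ,
\end{equation}
and $X$ is tame. Moreover, $A_1$ is aligned.
\end{lemma}
\begin{proof}
For $M=I$ the sums in \eqref{eq:ell} are $VV^T$ and $WW^T$, and the general case follows from \eqref{eq:compose}. The first flattening of $X$ has norm at most $2\|U\|\|M\|\lesssim\rho$. We bound the other quantities by Lemma~\ref{lem:bern}(b), as linear functions of $U$. By \eqref{eq:ell}, $X_a$ has $\vv\lesssim\rho$ and the other two flattenings have $\vv\lesssim\rho\sqrt n$.

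Next, $E_j(X)=UY^T$ with $Y=\pi_{v_j}V\Diag(W^Tw_j)M^T$. The projector kills the $j$-th column of $V$, and the other entries of $W^Tw_j$ are $\lesssim n^{-1/2}$. So $\|Y\|\lesssim\theta$, and $E_j(X)$ has $\vv\le\sqrt n\|Y\|\lesssim\theta\sqrt n$. The case of $F_j$ is symmetric. Thus $X$ is tame.

For $M=2I-G$ we have $|\ell_j-\phi_j|\lesssim\theta$. Also $A_1(u_j,\cdot,\cdot)-\ell_j$ is the slice at $u_j$ of $\sum_{i\ne j}u_i\otimes\ell_i$. This tensor is tame and independent of $u_j$, so \eqref{eq:slice} bounds the slice by $\lesssim\theta$.
\end{proof}

\subsection{Structure of the candidate}

For $\xi\in\bigoplus_i\cS_i$, let $\alpha(\xi),\beta(\xi),\gamma(\xi)$ have the columns $\xi_i(\cdot,v_i,w_i)$, $\xi_i(u_i,\cdot,w_i)$, $\xi_i(u_i,v_i,\cdot)$, and let $\kappa(\xi)=(\langle\xi_i,t_i\rangle)_i$. These four linear maps have norm at most $1$. The tensor $\sum_i\xi_i$ has the form \eqref{eq:corr} with coefficient matrices
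\begin{equation}\label{eq:coords}
\alpha(\xi)-2U\Diag\kappa(\xi),\qquad\beta(\xi),\qquad\gamma(\xi).
\end{equation}
Note also that $\alpha((P_iX)_i)=X\Phi$ for every tensor $X$.

\begin{theorem}\label{thm:candidate}
The candidate $A$ is aligned, $A-A_1$ is a small correction, and $\|A\|_\infty\lesssim\sqrt m\,n^{-3/2}$.
\end{theorem}
\begin{proof}
\emph{Step 1: the series.} By \eqref{eq:frame}, $A=\sum_i(t_i+\xi_i)$, where $\xi=\sum_{k\ge1}\xi^{(k)}$ and $\xi^{(k)}=(-\cK)^k(t_i)_i$. Since $|\xi^{(k)}|\le\|\cK\|^k\sqrt m$,
\[
|\xi^{(1)}|\lesssim\rho^2,\qquad|\xi-\xi^{(1)}|\lesssim\theta\rho^2\le\rho,\qquad|\xi-\xi^{(1)}-\xi^{(2)}|\lesssim\theta^2\rho^2=\eps^2 .
\]

\emph{Step 2: the first term.} We have $\alpha(\xi^{(1)})=U(I-G)$. The $j$-th column of this matrix is independent of $u_j$, and its inner product with $u_j$ is $\kappa(\xi^{(1)})_j$. So $|\kappa(\xi^{(1)})|\lesssim|\xi^{(1)}|/\sqrt n\lesssim\eps$.

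By \eqref{eq:coords}, $C^{(1)}=\sum_i\xi^{(1)}_i$ is the sum of $U(I-G)\Phi^T$, its analogues in the other two modes, and a tensor of Euclidean norm $\lesssim\eps$. Lemma~\ref{lem:linear} with $M=(I-G)/\theta$ gives $\|C^{(1)}\|_\fl\lesssim\theta\rho=\eps$. The same lemma with $M=I$, together with Step 1, gives $\|A\|_\fl\lesssim\rho$.

\emph{Step 3: the second term.} We have $\xi_j^{(2)}=\xi^{(1)}_j-P_jC^{(1)}$, so $\alpha(\xi^{(2)})=U(I-G)-C^{(1)}\Phi$ has norm $\lesssim\eps$. With Step 1 this gives $\|\alpha(\xi)\|\lesssim\eps$. By the symmetry between the modes, $\|\beta(\xi)\|,\|\gamma(\xi)\|\lesssim\eps$.

\emph{Step 4: leave one out.} Let $A^{(j)}$ be the candidate for the components other than the $j$-th. Step 2 applies to it, so by \eqref{eq:slice} its slices at $u_j$, $v_j$ and $w_j$ have norm $\lesssim\theta$. In particular $|P_jA^{(j)}|\lesssim\theta$. The tensor $\delta=A-A^{(j)}-t_j\in\cS$ satisfies
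\[
P_j\delta=-P_jA^{(j)},\qquad P_i\delta=-P_it_j\quad(i\ne j),
\]
and $\sum_{i\ne j}|P_it_j|^2\le\|\cK\|^2$. So $|\delta|\lesssim\theta$ by \eqref{eq:frame}. Therefore the slices of $A-t_j=A^{(j)}+\delta$ at $u_j,v_j,w_j$ have norm $\lesssim\theta$, and $A$ is aligned. The $\cS_j$-summand of $\delta$ is $\xi_j$, so also $|\xi_j|\lesssim\theta$.

\emph{Step 5: the correction.} The coefficient matrices of $A-A_1$ are $\alpha(\xi-\xi^{(1)})-2U\Diag\kappa(\xi)$, $\beta(\xi)$ and $\gamma(\xi)$. The first has operator norm $\lesssim\eps+\rho\max_j|\xi_j|\lesssim\eps$. Its Frobenius norm is at most $3|\xi-\xi^{(1)}|+2|\kappa(\xi^{(1)})|\lesssim\rho$.

\emph{Step 6: the entries.} Rotating the components in any one mode rotates $A$ in the same way. So each entry of $A$ is distributed as $A(x,y,z)$, where $x,y,z$ are uniform unit vectors independent of each other and of $A$. Three applications of the second bound in \eqref{eq:slice} give $|A(x,y,z)|\lesssim|A|n^{-3/2}$, and $|A|\le2\sqrt m$.
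\end{proof}

\section{Construction of a zero polynomial correction}\label{sec:zero}

In this section we replace a matrix $B$ by an equivalent matrix that vanishes on $\cL$. Everything here depends only on $V$ and $W$, and all bounds hold simultaneously for all arguments. For an $n^2\times n^2$ matrix $B$ and $n^2\times m$ matrices $D,Y$, define
\[
(\Psi B)_j=\pi_{v_j}(B\phi_j)\pi_{w_j},\qquad
\cY D=(I-\tfrac12P_\cL)DG^{-1},\qquad
\cH Y=\tw(Y\Phi^T+\Phi Y^T).
\]
Each of these maps has norm at most $4$ for the Frobenius norm, and $\Psi P_\cL=0$. For symmetric $B$,
\begin{equation}\label{eq:peel}
B-\Pi B\Pi=BP_\cL+P_\cL B-P_\cL BP_\cL=Y\Phi^T+\Phi Y^T,\qquad\text{where }Y=\cY(B\Phi).
\end{equation}
Call a symmetric $B$ \emph{flat} if $B\Phi=\Psi B$. This says that the gradient of $(y\otimes z)^TB(y\otimes z)$ vanishes at every $(v_j,w_j)$, so it depends only on the class of $B$ under $\equiv$.

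\subsection{The iteration converges}

For any $Y$, the definition of $\boxtimes$ gives
\begin{equation}\label{eq:talk}
\tw(Y\Phi^T)\phi_j=Y_jw_jw_j^T+\sum_{i\ne j}\langle v_i,v_j\rangle Y_iw_jw_i^T .
\end{equation}
By Corollary~\ref{cor:cross}, the last sums, taken together over all $j$, have Frobenius norm $\lesssim\theta|Y|$. The first term is killed by $\pi_{w_j}$. The same argument with $v,w$ exchanged applies to $\tw(\Phi Y^T)$. Hence
\begin{equation}\label{eq:contract}
|\Psi\cH Y|\lesssim\theta|Y| .
\end{equation}
So, with $\cG=\cH\cY\Psi$, the following series converges:
\begin{equation}\label{eq:R}
\cR B=\sum_{k\ge0}\cG^kB=B+\cH\cY(I-\Psi\cH\cY)^{-1}\Psi B .
\end{equation}

\begin{lemma}\label{lem:equiv}
If $B$ is flat, then $\cR B$ is symmetric and $B\equiv\Pi(\cR B)\Pi$.
\end{lemma}
\begin{proof}
By \eqref{eq:peel}, $\cG B=\tw(B-\Pi B\Pi)$. So $B\equiv\Pi B\Pi+\cG B$. Since $B$ and $\Pi B\Pi$ are flat, so is $\cG B$. Iterate, and use $\cG^kB\to0$.
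\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}(c)]
The $\phi_i$ are independent because $G$ is invertible. Let $B=\Phi\Theta\Phi^T$ be symmetric and twist-invariant. After subtracting a combination of the $\phi_i\phi_i^T$, we may assume that $\Theta$ has zero diagonal. Apply \eqref{eq:talk} to $Y=\Phi\Theta$. Here $Y_jw_j=\sum_{i\ne j}\Theta_{ij}\langle w_i,w_j\rangle v_i$ has norm $\lesssim\theta|\Theta e_j|$. So $|\tw(B)\Phi|\lesssim\theta|\Theta|$. On the other hand $|B\Phi|=|\Phi\Theta G|\ge|\Theta|/4$. Hence $\Theta=0$.
\end{proof}

\subsection{Norm bounds}

We prove two bounds for $\cR B$. The first is for matrices with $|\Psi B|\lesssim\rho^2$. The second is for random matrices, where $|\Psi B|$ is larger.

\begin{theorem}\label{thm:R}
There is a linear map $\cF$, depending only on $V,W$, with $|\cF D|\lesssim|D|$ and $\vv(\cF)\lesssim\rho^2$, such that for every $B$, writing $D=\Psi B$,
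\begin{align}
\|\cR B\|&\lesssim\|B\|+\rho^2\nu(D)+\theta^2|D|,\label{eq:Rdet}\\
\|\cR B\|&\lesssim\|B\|+\rho^2\nu(D)+\|\cF D\|.\label{eq:Rran}
\end{align}
\end{theorem}
\begin{proof}
Let $Y=\cY D$, so that $\cG B=\cH Y$ and
\begin{equation}\label{eq:Yj}
Y_j=(I-\tfrac12P_\cL)\big(D_j+D(G^{-1}-I)e_j\big).
\end{equation}
We have $D_j=B\phi_j-v_jy_j^T-z_jw_j^T$ for some vectors $y_j,z_j$ of norm at most $\|B\|$. The $n^2\times m$ matrix with columns $v_jy_j^T$ has norm at most $\|V\|\max_j|y_j|$, and similarly for $z_jw_j^T$. So $\|D\|\lesssim\rho\|B\|$, and \eqref{eq:Yj} gives $|Y_j|\lesssim\|B\|+\theta\rho\|B\|\lesssim\|B\|$. By Lemma~\ref{lem:split}, $\|\cG B\|\lesssim\|B\|+\theta|D|$. By \eqref{eq:contract}, $\sum_{k\ge2}|\cG^kB|\lesssim\theta|D|$. Thus, for every $B$,
\begin{equation}\label{eq:weak}
\|\cR B\|\lesssim\|B\|+\theta|\Psi B| .
\end{equation}

To gain another factor of $\theta$, we improve the bound on $\cG B$. The vector $y=\Phi^TD_j$ has $\|y\|_\infty\le\|D_j\|$ and $|y|\le2|D_j|$. Lemma~\ref{lem:split} and $\|P_\cL-\Phi\Phi^T\|\lesssim\theta$ give $\|P_\cL D_j\|\lesssim\|D_j\|+\theta|D_j|$. By \eqref{eq:Yj},
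\[
\Big(\sum_j\|Y_j\|^2\Big)^{1/2}\lesssim\sqrt m\,\nu(D)+\theta|D| .
\]
Lemma~\ref{lem:split} now gives $\|\cG B\|\lesssim\|B\|+\rho^2\nu(D)+\theta^2|D|$. Write $\cR B=B+\cR(\cG B)$ and apply \eqref{eq:weak} to $\cG B$. Since $|\Psi\cG B|\lesssim\theta|D|$, this proves \eqref{eq:Rdet}.

For \eqref{eq:Rran}, note that $\Psi\cH\cY$, $G^{-1}-I$ and $P_\cL-\Phi\Phi^T$ all have norm $\lesssim\theta$. So
\[
\cY(I-\Psi\cH\cY)^{-1}D=D-\tfrac12\Phi\Phi^TD+\cN D
\]
for a linear map $\cN$ with $|\cN D|\lesssim\theta|D|$. Put $\cF D=\cH(\cN D)-\frac12\cH(\Phi\Phi^TD)$. Then $\cR B=B+\cH D+\cF D$ by \eqref{eq:R}, and $\|\cH D\|\lesssim\rho^2\nu(D)$ by Lemma~\ref{lem:split}.

It remains to bound $\vv(\cF)$. The map $Y\mapsto\tw(Y\Phi^T)$ sends the standard basis to the matrices $e_be_c^T\boxtimes\phi_j$. By \eqref{eq:box}, its two variance sums are $nI\otimes WW^T$ and $nVV^T\otimes I$. So $\vv(\cH)\lesssim\rho\sqrt n$. The map $\Theta\mapsto\tw(\Phi\Theta\Phi^T)$ sends the standard basis to the $\phi_i\boxtimes\phi_j$, and both of its sums are $VV^T\otimes WW^T$. By \eqref{eq:compose}, $\vv(\cF)\lesssim\theta\rho\sqrt n+\rho^2=2\rho^2$.
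\end{proof}

\section{Construction of an $\Omega$-restricted candidate}\label{sec:golf}

Write $\Omega=\Omega_0\cup\dots\cup\Omega_{20}$, where the $\Omega_r$ are independent and contain each entry independently with probability $q$. Here $1-(1-q)^{21}=p$, so $q\ge m/(21\bar m)$. Let $R_r$ be $1/q$ times the coordinate projector onto $\Omega_r$. Starting from the candidate $H_0=A$, define for $1\le r\le20$
\[
N_r=(R_r-I)H_{r-1},\qquad H_r=-P_\cS N_r .
\]

\begin{lemma}\label{lem:golf}
We have $\|P_\cS(R_0-I)P_\cS\|\lesssim\theta$ and $\|H_r\|_\infty\lesssim\theta^r\sqrt m\,n^{-3/2}$.
\end{lemma}
\begin{proof}
Let $g_\omega=P_\cS e_\omega$. By \eqref{eq:incoh}, $|g_\omega|^2/q\lesssim\theta^2$. The first operator is a sum of independent centered multiples of the $g_\omega g_\omega^T$, and matrix Bernstein applies with $\sigma^2,L\lesssim\theta^2$.

Given the components and the earlier rounds, $N_r$ has independent centered entries. With $h=\|H_{r-1}\|_\infty$, they have variance at most $h^2/q$ and absolute value at most $h/q$. An entry of $H_r$ is $-\langle g_\omega,N_r\rangle$, and $\|g_\omega\|_\infty\le\max_{\omega'}|g_{\omega'}|^2$. So Lemma~\ref{lem:bern}(a) gives $\|H_r\|_\infty\lesssim(\theta+\theta^2)h$. Theorem~\ref{thm:candidate} starts the induction.
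\end{proof}

By the first bound, no nonzero tensor in $\cS$ vanishes on $\Omega$. This proves Theorem~\ref{thm:cert}(b). By the second, the entries of every $N_r$ have
\begin{equation}\label{eq:entries}
\text{conditional variance}\ \lesssim\theta^2/n,\qquad\text{absolute value}\ \lesssim\eps/\sqrt m .
\end{equation}

\subsection{Linear functions of the noise}

A \emph{piece of noise} $N$ is the restriction of some $N_r$ to a fixed set of entries. An object is \emph{known before} $N$ if it is determined by the components, the earlier rounds and the remaining entries of $N_r$.

\begin{lemma}\label{lem:noise}
Let $N$ be a piece of noise, and let $\cQ N$ be either $P_\cS N$ or $NP_\cL$. For every linear map $\cM$ known before $N$,
\begin{align}
\|\cM(\cQ N)\|&\lesssim\theta\,\vv(\cM)/\sqrt n,\label{eq:n1}\\
\|\cM(N-\cQ N)\|&\lesssim\theta\,\vv(\cM)/\sqrt n+\eps\max_\omega\|\cM(e_\omega)\|.\label{eq:n2}
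\end{align}
The tensor $N-\cQ N$ is tame, and its slices at the $u_j$ have norm $\lesssim\theta$. Moreover, $P_\cS N-NP_\cL$ is a small correction.
\end{lemma}
\begin{proof}
In both cases $\cQ$ is the orthogonal projector onto a subspace of $\cS$. By \eqref{eq:incoh}, $\|\cM(\cQ e_\omega)\|\lesssim\vv(\cM)\sqrt m/n$. Now \eqref{eq:n1} follows from Lemma~\ref{lem:bern}(a), \eqref{eq:compose}, \eqref{eq:entries} and $\eps/n\le\theta/\sqrt n$. Applying Lemma~\ref{lem:bern}(a) also to $\cM(N)$ gives \eqref{eq:n2}.

A flattening has $\vv=n$ and $\|\cM(e_\omega)\|=1$. The slice at a unit vector $x$ has $\vv=\sqrt n$ and $\|\cM(e_\omega)\|\le\|x\|_\infty$. So by \eqref{eq:n2}, the flattenings of $N-\cQ N$ are $\lesssim\rho$, its coordinate slices are $\lesssim1$, and its slices at $u_j,v_j,w_j$ are $\lesssim\theta$.

For the last claim, put $\xi'=(P_iN)_i$ and $\xi=(I+\cK)^{-1}\xi'$. Then $P_\cS N=\sum_i\xi_i$ and $NP_\cL=\alpha(\xi')G^{-1}\Phi^T$. So the coefficient matrices of the difference are
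\[
\alpha(\xi)-\alpha(\xi')G^{-1}-2U\Diag\kappa(\xi),\qquad\beta(\xi),\qquad\gamma(\xi).
\]
These three matrices and the vector $\kappa(\xi)$ are images of $P_\cS N$ under linear maps of Euclidean norm $O(1)$. The identity maps on $n\times m$ matrices and on $\R^m$ have $\vv\le\sqrt{\bar m}$. By \eqref{eq:compose} and \eqref{eq:n1}, the three operator norms and $|\kappa(\xi)|$ are $\lesssim\theta\sqrt{\bar m/n}=\eps$. Finally, $\dim\cS\le3mn$, so \eqref{eq:n1} gives $|\xi|\lesssim|P_\cS N|\lesssim\theta\sqrt m\le\rho^2$. Hence $|\alpha(\xi)-\alpha(\xi')G^{-1}|\lesssim\theta|\xi|\lesssim\rho$.
\end{proof}

\subsection{Structure of $A_\Omega$}

\begin{theorem}\label{thm:AOmega}
W.h.p.\ there is a tensor $A_\Omega$ that vanishes outside $\Omega$, satisfies \eqref{eq:stat}, and has the form
\[
A_\Omega=X+C+\Delta,\qquad X=A_1+\sum_{r=1}^{20}N_r\Pi ,
\]
where $C$ is a small correction, $X$ and $X+C$ are aligned, and $|\Delta|\lesssim n^{-2}$.
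\end{theorem}
\begin{proof}
By Lemma~\ref{lem:golf} there is $H\in\cS$ with $P_\cS R_0H=H_{20}$ and $|H|\le2|H_{20}|$. Put
\[
A_\Omega=\sum_{r=1}^{20}R_rH_{r-1}+R_0H=A+\sum_{r=1}^{20}(N_r-P_\cS N_r)+\Delta,\qquad\Delta=R_0H-H_{20}.
\]
The first expression vanishes outside $\Omega$. The second shows that $P_\cS A_\Omega=A$, which gives \eqref{eq:stat}. Also $|\Delta|\le3|H_{20}|/q\lesssim n^{3/2}\sqrt m\,\theta^{20}\le n^{-2}$. Take $C=(A-A_1)-\sum_r(P_\cS N_r-N_rP_\cL)$. The remaining claims follow from Lemma~\ref{lem:linear}, Theorem~\ref{thm:candidate} and Lemma~\ref{lem:noise}.
\end{proof}

\section{Existence of an $\Omega$-restricted SOS dual certificate}\label{sec:final}

We will apply $\cR$ to $\cB(A_\Omega,A_\Omega)-P_\cL$. For any tensors $X',X''$,
\begin{equation}\label{eq:product}
\cB(X',X'')\phi_j=X'(\cdot,\cdot,w_j)^TX''(\cdot,v_j,\cdot),\qquad(\Psi\cB(X',X''))_j=E_j(X')^TF_j(X'').
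\end{equation}
We have $\sum_j|F_j(X'')|^2\le\|V\|^2|X''|^2$, and similarly for $E_j$. So if $X'$ is tame or aligned, then for every $X''$,
\begin{equation}\label{eq:lip}
|\Psi\cB(X',X'')|,\ |\Psi\cB(X'',X')|\lesssim\theta\rho|X''|=\eps|X''| .
\end{equation}

Let $X$ and $C$ be as in Theorem~\ref{thm:AOmega}. Put $M=2I-G$ and $A_1=\sum_iu_i\otimes\ell_i$. Then $X$ is a sum of one term for each $u_i$ and one term for each entry of each $N_r$. Write $\cB(X,X)=B_{\rm off}+B_{\rm diag}$, where $B_{\rm off}$ collects the products of distinct terms and
\[
B_{\rm diag}=\tw(\Phi M^2\Phi^T)+\sum_r\tw(\Pi\Lambda_r\Pi).
\]
Here $\Lambda_r$ is the diagonal $n^2\times n^2$ matrix with $(b,c)$ entry $\sum_a(N_r)_{abc}^2$.

\subsection{Products of independent terms}

\begin{lemma}\label{lem:off}
We have $\|B_{\rm off}\|\lesssim\eps$, $\nu(\Psi B_{\rm off})\lesssim\theta^2$ and $\|\cR B_{\rm off}\|\lesssim\eps$.
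\end{lemma}
\begin{proof}
Apply \eqref{eq:decouple} within $A_1$ and within each round. This writes $B_{\rm off}$ as a linear combination, with total weight $O(1)$, of matrices $B=\cB(X',X'')$ or $B=\cB(X'',X')$ of two kinds:
\begin{enumerate}
\item[(i)] $X'=\sum_{i\in S}u_i\otimes\ell_i$ and $X''=\sum_{i\notin S}u_i\otimes\ell_i$;
\item[(ii)] $X''=N\Pi$ for a piece of noise $N$, and $X'$ is known before $N$ and equals $A_1$ or $N'\Pi$ for another piece $N'$.
\end{enumerate}
By Lemmas~\ref{lem:linear} and~\ref{lem:noise}, $X'$ and $X''$ are tame. So \eqref{eq:product} gives $\nu(\Psi B)\lesssim\theta^2$. By \eqref{eq:Rran}, it remains to show that $\|B\|,\|\cF\Psi B\|\lesssim\eps$. We condition on $V,W,X'$ and regard both matrices as linear functions of $X''$.

In case (i), the coordinate $a$ of $u_i$ enters $B$ with coefficient $X'_a\boxtimes\ell_i$ or its transpose. By \eqref{eq:box} and \eqref{eq:ell}, $\vv\lesssim\rho\|X'\|_\fl\lesssim\rho^2$. Lemma~\ref{lem:bern}(b) gives $\|B\|\lesssim\rho^2/\sqrt n=\eps$. In case (ii), $e_{(a,b,c)}$ is sent to $X'_a\boxtimes e_be_c^T$ or its transpose, which has norm $\|X'_a\|\lesssim1$. Here $\vv\le\sqrt n\|X'\|_\fl$, and \eqref{eq:n2} gives $\|B\|\lesssim\theta\rho+\eps=2\eps$.

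By \eqref{eq:lip}, \eqref{eq:compose} and Theorem~\ref{thm:R}, the map $X''\mapsto\cF\Psi B$ has $\vv\lesssim\rho^2\eps$ and sends unit tensors to matrices of norm $\lesssim\eps$. In case (i) we compose it with the map $(u_i)_{i\notin S}\mapsto X''$, which has norm $O(1)$, and use Lemma~\ref{lem:bern}(b). In case (ii) we use \eqref{eq:n2}. In both cases $\|\cF\Psi B\|\lesssim\rho^2\eps/\sqrt n+\eps^2=2\eps^2$.
\end{proof}

\subsection{The diagonal terms and the small correction}

\begin{lemma}\label{lem:diag}
We have $\|B_{\rm diag}-P_\cL\|\lesssim\eps$ and $|\Psi B_{\rm diag}|\lesssim\rho^2$.
\end{lemma}
\begin{proof}
Since $\Phi\Phi^T$ is twist-invariant,
\[
\tw(\Phi M^2\Phi^T)-P_\cL=(\Phi\Phi^T-P_\cL)+\tw(Y\Phi^T),\qquad Y=\Phi(G-I)^2-2\Phi(G-I).
\]
Both summands have Frobenius norm $\lesssim\theta\sqrt m\le\rho^2$, and the first has operator norm $\lesssim\theta$. The entries of $G-I$ are $\lesssim1/n$. So the $j$-th column of $\Phi(G-I)$, which is the matrix $V\Diag((G-I)e_j)W^T$, has operator norm $\lesssim\rho^2/n=\theta^2$. Hence $\nu(Y)\lesssim\theta^2$, and Lemma~\ref{lem:split} gives $\|\tw(Y\Phi^T)\|\lesssim\rho^2\theta^2=\eps^2$.

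For $\Lambda=\Lambda_r$, Lemma~\ref{lem:bern}(c) and \eqref{eq:entries} give $\|\Lambda\|\lesssim\theta^2+\eps^2/m$. By \eqref{eq:peel}, $\tw(\Pi\Lambda\Pi)=\Lambda-\cH Y'$, where the columns of $Y'=\cY(\Lambda\Phi)$ have Euclidean norm $O(\|\Lambda\|)$. By Lemma~\ref{lem:split}, this matrix has norm $\lesssim(1+\theta\sqrt m)\|\Lambda\|\lesssim\eps$. Its image under $\Psi$ has Frobenius norm $O(\sqrt m\|\Lambda\|)\lesssim\rho^2$.
\end{proof}

\begin{lemma}\label{lem:cor}
The matrix $B_{\rm cor}=\cB(X+C,X+C)-\cB(X,X)$ has $\|B_{\rm cor}\|\lesssim\eps$ and $|\Psi B_{\rm cor}|\lesssim\rho^2$.
\end{lemma}
\begin{proof}
We have $B_{\rm cor}=\cB(X,C)+\cB(C,X+C)$, so the second bound follows from \eqref{eq:lip} and $|C|\lesssim\rho^2$. By the last two lemmas, $\|X\|_\sigma^2\le\|\cB(X,X)\|\lesssim1$. So each $X'\in\{X,X+C\}$ is aligned and has $\|X'\|_\sigma\lesssim1$. It suffices to bound the norm of
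\[
\cB(X',C)=\sum_iX'(\alpha_i,\cdot,\cdot)\boxtimes\phi_i+\sum_iX'(u_i,\cdot,\cdot)\boxtimes\beta_iw_i^T+\sum_iX'(u_i,\cdot,\cdot)\boxtimes v_i\gamma_i^T .
\]
Since $\|X'(\alpha_i,\cdot,\cdot)\|\lesssim|\alpha_i|$, Lemma~\ref{lem:split} bounds the first sum by $\lesssim\|\alpha\|+\theta|\alpha|\lesssim\eps$.

Test the second sum against $n\times n$ matrices $Q',Q$ with $|Q|=|Q'|=1$, and use alignment:
\begin{align*}
\sum_i(Q'w_i)^TX'(u_i,\cdot,\cdot)\,Q^T\beta_i
&\lesssim\sum_i\big(|v_i^TQ'w_i|+\theta|Q'w_i|\big)\,|Q^T\beta_i|\\
&\le\big(\|\Phi\|+\theta\|W\|\big)\|\beta\|\lesssim\eps .
\end{align*}
The third sum is symmetric to the second.
\end{proof}

\subsection{Collecting the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:cert}(a)]
Let $B=\cB(A_\Omega,A_\Omega)-P_\cL$, and abbreviate $E_j=E_j(A_\Omega)$, $F_j=F_j(A_\Omega)$. By \eqref{eq:stat},
\[
A_\Omega(\cdot,\cdot,w_j)=u_jv_j^T+E_j,\qquad A_\Omega(\cdot,v_j,\cdot)=u_jw_j^T+F_j,\qquad E_j^Tu_j=F_j^Tu_j=0 .
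\]
So \eqref{eq:product} gives $B\phi_j=E_j^TF_j=(\Psi B)_j$, and $B$ is flat. Since $A_\Omega$ is aligned, $\nu(\Psi B)\lesssim\theta^2$.

The matrix $B'=B-B_{\rm off}$ is the sum of $B_{\rm diag}-P_\cL$, $B_{\rm cor}$ and the terms that involve $\Delta$. These last terms have Frobenius norm $\lesssim1/n$, because $|X+C|\lesssim\rho\sqrt n\le n$. Lemmas~\ref{lem:off}--\ref{lem:cor} therefore give
\[
\|B'\|\lesssim\eps,\qquad|\Psi B'|\lesssim\rho^2,\qquad\nu(\Psi B')\le\nu(\Psi B)+\nu(\Psi B_{\rm off})\lesssim\theta^2 .
\]
By \eqref{eq:Rdet}, $\|\cR B'\|\lesssim\eps$. With Lemma~\ref{lem:off} we get $\|\cR B\|\lesssim\eps$. Now fix $K$ so large that this implies $\|\cR B\|\le1/2$.

Put $B_*=\Pi(\cR B)\Pi$ and $Z=A_\Omega^TA_\Omega-P_\cL-B_*$. By Lemma~\ref{lem:equiv}, $Z\equiv B-B_*\equiv0$. The matrix in (D) is
\[
\Gamma=\begin{pmatrix}I\\-A_\Omega^T\end{pmatrix}\begin{pmatrix}I&-A_\Omega\end{pmatrix}+\begin{pmatrix}0&0\\0&\Pi-B_*\end{pmatrix},
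\]
and $\frac12\Pi\preceq\Pi-B_*\preceq\frac32\Pi$. So $\Gamma\succeq0$, with kernel $\{(A_\Omega y,y):y\in\cL\}$. Since $A_\Omega\phi_i=u_i$, this is the required space.
\end{proof}

\appendix
\section{Rank, and tensors of higher order}\label{sec:higher}

Here we prove Theorem~\ref{thm:I}. Constants may now depend on $d$.

\subsection{The nuclear norm decomposition is unique}

It suffices to show that the $t_i$ are linearly independent and have a strong dual certificate. For $d=3$ this was proved above, so let $d\ge4$. Reset $\bar m=\eps n^{d/2}$ and $\theta=\sqrt{\bar m/n^{d-1}}$. Lemma~\ref{lem:rip} holds with the same proof and with $\rho=\sqrt{\bar m/n}$, and again $\rho\theta=\eps$.

Define $\cS_i$, $P_i$ and $\cK$ as before. Now $\E P_i\preceq dn^{1-d}I$ and $\|P_iP_j\|\lesssim n^{1-d/2}\le\theta$. So Lemma~\ref{lem:cross} gives $\|\cK\|\lesssim\theta$. It also gives $\|G_s-I\|\lesssim\theta$, where $G_s$ is the Gram matrix of the $t_i$ with the $s$-th factor deleted. In particular the $t_i$ are independent, and there is a unique $A\in\cS$ with $P_iA=t_i$ for all $i$.

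Expand $A$ as in Steps 1 and 2 of Theorem~\ref{thm:candidate}. The first-order term is a sum of $d+1$ tensors. For each mode $s$, one of them has coefficient matrix $[a_1^s,\dots,a_m^s](I-G_s)$ in that mode, and so has injective norm $\lesssim\rho\theta=\eps$. The last is $-(d-1)\sum_i\kappa_it_i$ with $|\kappa|\lesssim\theta\sqrt{m/n}\le\eps$. The higher-order terms have Euclidean norm $\lesssim\theta^2\sqrt m\le\eps n^{1-d/4}\le\eps$. Hence $\|A-\sum_it_i\|_\sigma\lesssim\eps$.

For unit vectors $x=(x^1,\dots,x^d)$, put
\[
y_i=\prod_s|\langle a_i^s,x^s\rangle|^{2/d}\le\frac1d\sum_s\langle a_i^s,x^s\rangle^2 .
\]
In each mode, any $n^{1/4}$ of the $a_i^s$ have Gram matrix within $o(1)$ of the identity. So the $\lfloor n^{1/4}\rfloor$ largest $y_i$ have sum at most $1+o(1)$, and the others are $O(n^{-1/4})$. By Lemma~\ref{lem:rip}, the $n$ largest have sum $\lesssim1$, and the others are $\lesssim1/n$. Split $\sum_iy_i^{d/2}$ into these three ranges. For large $K$ we get, uniformly in $x$,
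\begin{equation}\label{eq:far}
|A(x)|\le(1+o(1))\max_iy_i^{d/2-1}+o(1).
\end{equation}

Suppose that $|A(x)|\ge1$. By \eqref{eq:far}, some $y_j\ge1-o(1)$. After changing signs, $x^s=a_j^s\cos\psi_s+b^s\sin\psi_s$, where $b^s\perp a_j^s$ is a unit vector and $\psi_s=o(1)$. Expand $A(x)$ by multilinearity.
\begin{itemize}
\item The term with no $b^s$ is $\prod_s\cos\psi_s\le1-|\psi|^2/4$.
\item Terms with one $b^s$ vanish, because $P_jA=t_j$.
\item At a point with exactly two $b^s$, we have $y_j=0$ and all other $y_i$ are $o(1)$. By \eqref{eq:far}, these terms total $o(|\psi|^2)$.
\item By \eqref{eq:far}, the remaining terms total $O(|\psi|^3)$.
\end{itemize}
So $|A(x)|\le1-(\frac14-o(1))|\psi|^2$, which forces $\psi=0$. Thus $A$ is a strong dual certificate.

\subsection{The rank is $m$}

Let $d\ge3$. We use the classical argument that secant varieties grow strictly until they fill the space. Let $\Sigma_r$ be the set of tensors of rank at most $r$ in $(\R^{n-1})^{\otimes d}$. The set $\Sigma_m$ is a polynomial image of a space of dimension $md(n-1)<(n-1)^d$. So some nonzero polynomial $g$ vanishes on it.

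Suppose that every polynomial vanishing on $\Sigma_{m-1}$ also vanishes on $\Sigma_m$. If $g$ vanishes on $\Sigma_r$ with $r\ge m$, apply this to $g(X+\cdot)$ for $X\in\Sigma_{r-m+1}$. It follows that $g$ vanishes on $\Sigma_{r+1}$. By induction $g=0$, a contradiction.

So some polynomial $f$ vanishes on $\Sigma_{m-1}$ but not on $\Sigma_m$. Then $f(\sum_i\lambda_ib_i^1\otimes\dots\otimes b_i^d)$ is a nonzero polynomial in the vectors $b_i^s\in\R^{n-1}$. Take $b_i^s$ to be the first $n-1$ coordinates of $a_i^s$. These vectors have a joint density, so almost surely the polynomial does not vanish at them. Thus a subtensor of $\cT$ has rank at least $m$, and so $\cT$ has rank $m$. This completes the proof of Theorem~\ref{thm:I}.\qed

\end{document}
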